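# Sharp bounds on stochastic resonance in bistable active particles with inertia and time delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stochastic-resonance peak of an active Ornstein–Uhlenbeck particle in a Duffing potential with inertia, delayed feedback and added white noise. The driving is weak and slow, but the correlation time, the delay and the white-noise fraction need not be small. Within weak-noise rate theory, the peak differs from that of a passive particle by a factor $\mathcal G$ that is fixed by the optimal escape path. For an overdamped particle without delay we prove $1<\mathcal G<27/16$ at every correlation time, and both constants are sharp. Colored noise therefore improves the resonance at sufficiently low frequency. The upper bound persists with inertia and delay under an explicit damping condition. Without white noise, $\mathcal G\to27/16$ at long correlation time, for every mass and every delay that leaves the net friction positive. With white noise and no delay we obtain the limit in closed form for every mass. At short correlation time the gain is of second order, which corrects a recent first-order prediction.

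## I. Introduction

In stochastic resonance (SR), noise of a suitable intensity maximizes the response of a nonlinear system to a weak periodic force [1,2]. How large that response can be depends on the temporal correlations of the noise. This dependence matters in active matter, where self-propulsion is commonly modeled by an exponentially correlated force, as in the active Ornstein–Uhlenbeck particle (AOUP) [3].

Hänggi, Jung, Zerbe and Moss asked whether colored noise can improve SR [4]. Using effective Fokker–Planck equations, they found that it suppresses SR in overdamped systems, and this remains the accepted picture [2,5]. Recently, Valido, Coccolo and Sanjuán studied an inertial AOUP with delayed feedback and white noise [6]. They expanded the spectral power amplification (SPA) to first order in the correlation time, the delay and the white-noise strength, and predicted an enhancement of inertial origin. They left arbitrary memory times as an open problem.

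The escape exponent is better understood. It solves a variational problem, both for colored noise [7,8] and with delay [9]. Its short- and long-correlation limits are known in the overdamped case [7,10–13], as are inertial corrections [9,14]. Its change under a weak force is the logarithmic susceptibility [15], and this change governs SR far from equilibrium [16,17]. To our knowledge, these works do not compare the heights of the active and passive peaks at a general correlation time.

Here we make that comparison for the model of Ref. [6]. Two sum rules reduce the peak height to a third moment along the optimal path, taken at fixed second moment. From them we obtain an upper bound, a lower bound and a closed formula at long correlation time. We take the weak-noise rate law and the two-state description from the literature, as stated in Sec. II B. The results of Secs. III A–III C are proved for the resulting variational problem, and Sec. III D is a perturbative calculation.

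Section II sets up the model and the peak law. Section III presents the results, and Sec. IV discusses their scope. The derivations are in the appendices.

## II. Model and methods

### A. Active dynamics in a delayed double well

The particle obeys

$$m\ddot X=-\mu\dot X+\alpha X-\beta X^3-\gamma X(t-\tau)+F\cos\Omega t+\mathcal N(t),$$

with $\mu,\beta>0$ and $\alpha>\gamma\ge0$. The Gaussian force $\mathcal N$ has zero mean and covariance

$$2Dw\,\delta(t)+\frac{D(1-w)}{\tau_{an}}e^{-|t|/\tau_{an}} ,$$

where $w\in[0,1)$ is the white-noise fraction. In the notation of Ref. [6], $(1-w)D=2D_{an}$ and $w=D_{wn}/(2\tau_{an}+D_{wn})$.

We measure length in units of $\sqrt{(\alpha-\gamma)/\beta}$ and time in units of $\mu/(\alpha-\gamma)$. Let $\ell$, $\theta$ and $\omega$ be the scaled $\tau$, $\tau_{an}$ and $\Omega$, and set

$$M=\frac{m(\alpha-\gamma)}{\mu^2},\qquad g=\frac{\gamma}{\alpha-\gamma},\qquad \epsilon=\frac{\beta D}{\mu(\alpha-\gamma)^2}.$$

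With $V=x^4/4-x^2/2$, scaled signal $h$ and scaled noise $f$, the dynamics is

$$\mathcal Ax+V'(x)=h+f,\qquad \mathcal Ax=M\ddot x+\dot x+g\,[x(t-\ell)-x(t)].\tag{1}$$

The noise spectrum is $2\epsilon\Phi(\nu)$, with $\Phi=w+(1-w)/(1+\theta^2\nu^2)$. We allow any $M\ge0$ and $\theta>0$, and assume throughout that the net low-frequency friction is positive:

$$\mu_0\equiv1-g\ell=1-\gamma\tau/\mu>0 .\tag{2}$$

Write $V_h=V-hx$ and $h_c=2/(3\sqrt3)$. For $|h|<h_c$, the left well $a(h)$ and the barrier top $b(h)$ are separated by a barrier of height $\Delta V(h)$. The root $a(h)$ exists for all $h<h_c$. We put $\Delta V=0$ for $h\ge h_c$.

### B. Escape rate and spectral power amplification

The action of a noise history is

$$I[f]=\frac14\int\frac{|\hat f|^2}{\Phi}\frac{d\nu}{2\pi}=\min_{\zeta+\xi=f}\left[\frac{\|\zeta\|^2}{4w}+\frac{\|\xi\|^2+\theta^2\|\dot\xi\|^2}{4(1-w)}\right].\tag{3}$$

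Here $\|\cdot\|$ is the $L^2(\mathbb R)$ norm, $\zeta$ and $\xi$ are the white and active parts, and $\zeta=0$ if $w=0$. At constant $h$, let $S(h)$ be the least action among solutions of Eq. (1) with $x(-\infty)=a(h)$ and $x(\infty)=b(h)$.

We use two standard results of weak-noise theory without rederiving them.

1. The escape rate is $k(h)=k_0e^{-S(h)/\epsilon}$, where $\epsilon\ln k_0$ and $\epsilon\,\partial_h\ln k_0$ vanish as $\epsilon\to0$ [7–9,15].
2. Under slow driving, the well populations obey a two-state master equation with rates $k(\pm h(t))$. Intrawell motion adds a bounded term to the susceptibility [1,16,17].

At $h=0$, optimal paths exist (App. A). The conjugate momentum $p=\frac12\Phi^{-1}f$ decays exponentially at both ends and satisfies the Euler–Lagrange equation

$$\mathcal A^\dagger p+V''(x)p=0,\qquad \mathcal A^\dagger p=M\ddot p-\dot p+g\,[p(t+\ell)-p(t)].\tag{4}$$

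A small bias changes the force by $\delta f=(\mathcal A+V'')\delta x-h$ and the action by $\int p\,\delta f\,dt$. By Eq. (4),

$$S\equiv S(0)=\frac12\int pf\,dt,\qquad \Lambda\equiv-S'(0)=\int p\,dt .\tag{5}$$

If there are several optimal paths, their rates add and $\Lambda$ is a weighted mean. Our statements hold for each optimal path, so uniqueness is not needed.

The linearized master equation is $d\langle x\rangle/dt=-2k\langle x\rangle+2k\Lambda h/\epsilon$. The interwell susceptibility is therefore

$$\chi\simeq\frac{\Lambda}{S}\,\frac{S}{\epsilon}\,\frac{2k}{2k+i\omega}.\tag{6}$$

We define the SPA as $\eta=|\chi|^2$, which differs from that of Ref. [6] by a constant factor.

Let $\omega\to0$. The last factor in Eq. (6) tends to one if $S/\epsilon$ is any fixed fraction of $\ln(1/\omega)$ below unity. It vanishes as a power of $\omega$ if the fraction exceeds unity. Hence

$$\epsilon_{\rm opt}\simeq\frac{S}{\ln(1/\omega)},\qquad \eta_{\max}\simeq16\,\mathcal G\ln^2\frac1\omega,\qquad \mathcal G=\left(\frac{\Lambda}{4S}\right)^2.\tag{7}$$

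For a passive particle, meaning white noise and no delay, $I=\Delta V(h)+\frac14\|M\ddot x-\dot x+V_h'\|^2$. Then $S=1/4$, $\Lambda=1$ and $\mathcal G=1$ for every mass. Thus $\mathcal G$ is the low-frequency ratio of the active peak to the passive peak, each taken at its own optimal noise intensity. We call it the gain.

## III. Analytical results: arbitrary active-noise correlation time

### A. Sum rules

Integrating Eq. (4) gives $\int pV''dt=0$. Multiplying it by $x$ and using Eqs. (1) and (5) gives $2S=\int p\,(V'-xV'')\,dt$. With $u=-x$, these identities read

$$\Lambda=3\int p\,u^2dt,\qquad S=\int p\,u^3dt .$$

For $\Lambda\neq0$, let $\langle\cdot\rangle_p$ be the average with weight $p\,dt/\Lambda$. Then

$$\langle u^2\rangle_p=\frac13,\qquad \mathcal G=\frac{1}{16\,\langle u^3\rangle_p^2}.\tag{8}$$

Inertia, delay and both noises act on the peak only through this third moment. For the passive particle $p=\dot x$, so the weight is uniform on $0<u<1$ and $\langle u^3\rangle_p=1/4$.

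### B. Bounds on the gain

In general $p$ can change sign. Suppose, however, that the damping is strong enough for

$$M\nu^2-\nu+3+g\,(e^{\nu\ell}-1)\le0\quad\text{for some }\nu>0.\tag{9}$$

Without delay this means $M\le1/12$. For the weakly overdamped parameters of Ref. [6], $M=0.01$ and $g=2/21$, the choice $\nu=4$ covers all $\ell\le1/2$.

Under condition (9), App. B proves that $p\ge0$ and $0\le u\le1$. Jensen's inequality then gives $\langle u^3\rangle_p\ge3^{-3/2}$. Equality would require $V''p\equiv0$, hence $\mathcal A^\dagger p=0$, and so $p=0$ by Fourier transformation. Therefore

$$\mathcal G<\frac{27}{16}\qquad\text{under (9), for all }\theta\text{ and }w.\tag{10}$$

For a lower bound, take $M=\ell=0$. The density of the weight in $u$ is proportional to $p/\dot x$, which acts as an inverse local temperature. Appendix C proves that this density is unimodal and not constant. Since it has the same second moment as the uniform density, its third moment must be smaller. Together with Eq. (10),

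$$\boxed{\,1<\mathcal G<\frac{27}{16}\,}\qquad\text{for }M=\ell=0,\ \text{all }\theta>0,\ \text{all }w\in[0,1).\tag{11}$$

The next two subsections show that neither constant can be improved.

At low frequency, Eq. (11) answers the question of Ref. [4] affirmatively for overdamped motion. For each correlation time there is a frequency below which colored noise gives a higher peak than white noise. The enhancement does not require inertia, and no white-noise fraction below one removes it.

### C. Long correlation time

Let $\theta\to\infty$ with $w\theta\to W<\infty$, at fixed $M$, $g$ and $\ell$. In the variables of Ref. [6], this is $\tau_{an}\to\infty$ at fixed $D_{wn}$, with $W=D_{wn}(\alpha-\gamma)/(2\mu)$. Appendix D proves the following limits without condition (9), so they include underdamped motion.

If $W=0$, then for every mass and every delay obeying Eq. (2),

$$\frac S\theta\to\frac{h_c^2}{2},\qquad\frac\Lambda\theta\to h_c,\qquad\mathcal G\to\frac{27}{16}.\tag{12}$$

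The first limit is known for $M=\ell=0$ [7,10–12]. It expresses that a slow force must reach the maximal restoring force $h_c$. The gain also requires the second limit, which concerns a derivative of the action.

If $W>0$ and $\ell=0$, then for every mass

$$\mathcal G\to\frac{1}{c^2(2-c^2)^2},\qquad \frac S\theta\to\frac{c^2(c^2-1)(2-c^2)}{4},\tag{13}$$

where $c\in(1,2/\sqrt3)$ is the unique solution of

$$W=\frac{\sqrt{4-3c^2}}{c^3-c}.\tag{14}$$

Here the active force tilts the potential and the white noise carries the particle over the remaining barrier, as in the theory of slowly fluctuating barriers [18]. The gain decreases strictly from $27/16$ at $W=0$ and behaves as $1+1/W$ at large $W$.

Equation (3) also shows, for all parameters, that $S$ is nondecreasing in $\theta$ and nonincreasing in $w$. By Eq. (7), the corresponding shifts of the optimal noise intensity found in Ref. [6] hold beyond perturbation theory.

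### D. Short correlation time

Take $\ell=0$. Let $u(t)$ be the noiseless descent from $0$ to $1$, which solves $M\ddot u+\dot u+V'(u)=0$. Put $v=\dot u$, and let $\bar v$ be the bounded solution of $M\dot{\bar v}+\bar v=v$. Perturbation theory in $\theta^2$ gives, for every mass (App. E),

$$\mathcal G=1+2C(M)(1-w)\theta^2+\dots,\qquad C(M)=6\int uv\,(\bar v-2v^2)\,dt.\tag{15}$$

We find $C(0)=3/10$, and $C(M)>0$ up to critical damping, $M\le1/8$.

Equation (15) has no linear term. By contrast, the peak formula of Ref. [6] at $\tau=D_{wn}=0$ gives $\mathcal G=1+2\mu\tau_{an}/m$. That factor comes from a fluctuation–response relation applied to the position–velocity marginal, which is not Markovian. The relation sets the static susceptibility equal to $\langle X^2\rangle/(m\langle\dot X^2\rangle)$.

A harmonic trap of stiffness $\alpha_0$ provides a test. The exact covariance matrix in Ref. [6] makes this ratio $(1+\mu\tau_{an}/m)/\alpha_0$, whereas the true susceptibility is $1/\alpha_0$ for any additive noise. To first order, the square of the spurious factor is the reported enhancement.

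## IV. Outlook and conclusions

Persistence raises the low-frequency SR peak because it makes the escape exponent more sensitive to a bias. The relative sensitivity $\Lambda/S$ is $4$ for activation over an energy barrier and $3\sqrt3$ for activation over a force barrier. The overdamped AOUP without delay always lies strictly between these values.

The gain is defined with $\omega\to0$ taken first. Rate prefactors, which we have not computed, give corrections to Eq. (7) that vanish only logarithmically. They can reverse the ordering of the peaks at moderate frequencies, so our results do not contradict the suppression reported there [4,6]. A direct test could instead measure $S$ and $\Lambda$ from Arrhenius slopes at small static biases.

We have proved the lower bound at all $\theta$ only for $M=\ell=0$, and the upper bound only under condition (9). Whether weak damping can exceed $27/16$ at intermediate $\theta$ remains open, as does the sign of $C(M)$ for $M>1/8$.

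## Appendix A: Energy balance and optimal paths

In Apps. A–D, $C$ denotes a constant that may change from line to line.

**Energy inequality.** Let $x$ be a bounded solution of Eq. (1) on $\mathbb R$, with constant $h$ and $f\in L^2$. Then $M\ddot x+\dot x$ is a bounded function plus an $L^2$ function. So $M\dot x^2$ is bounded, and so is the integral of $\dot x^2$ over unit intervals.

Write the delay term as $-g\int_0^\ell\dot x(t-s)\,ds$. Multiply Eq. (1) by $\dot x$ and use $2\dot x(t)\dot x(t-s)\le\dot x(t)^2+\dot x(t-s)^2$. This gives

$$\Big[\tfrac M2\dot x^2+V_h(x)\Big]_{t_0}^{t}+\mu_0\int_{t_0}^t\dot x^2\le\int_{t_0}^tf\dot x+\frac{g\ell}{2}\int_{t_0-\ell}^{t_0}\dot x^2.\tag{A1}$$

Hence $\dot x\in L^2$. Distant translates of $x$ therefore converge along subsequences to constants, which solve $V'=h$. These roots are isolated, so $x(\pm\infty)$ exist. Letting $t_0\to-\infty$ gives, for $t\le\infty$,

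$$V_h(x(t))-V_h(x(-\infty))\le\int_{-\infty}^t(f\dot x-\mu_0\dot x^2)\le\frac1{4\mu_0}\int_{-\infty}^tf^2.\tag{A2}$$

Since $\|f\|^2\le4I[f]$, we have $S\ge\mu_0/4>0$. Every escape path also satisfies $\|\dot x\|\le\|f\|/\mu_0$.

**Existence.** Along a minimizing sequence at $h=0$, Eq. (A2) bounds $\|x\|_\infty$ and $\|\dot x\|$. Multiplying Eq. (1) by $V'(x)$ and integrating the inertial term by parts bounds $\|V'(x)\|$. Thus $V'(x)$ is bounded in $H^1$.

It follows that, outside a bounded number of unit intervals, $x$ is within $1/4$ of $-1$, $0$ or $1$. Along a subsequence, these intervals form finitely many clusters of bounded length whose separations diverge. Center time on the first cluster that is followed by a stay near $0$. The local limit is a path from $\pm1$ to $0$. Its action is at most $S$ by weak lower semicontinuity. After a reflection if necessary, it is optimal.

**Decay of $p$.** Compactly supported variations give Eq. (4) for $p\in H^{-1}$. For real $c\ne0$, the symbol of $\mathcal A^\dagger+c$ has no real zero, because its imaginary part $g\sin\nu\ell-\nu$ vanishes only at $\nu=0$. The symbol is entire and grows at least linearly in a strip about the real axis. Its inverse is therefore convolution with a bounded, exponentially decaying kernel $G_c$, and

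$$p=-G_c*[(V''(x)-c)\,p].\tag{A3}$$

Convolution with $G_c$ gains at least one derivative. Applying Eq. (A3) twice gives

$$\|p\|_\infty\le C(1+\|\dot x\|)\,\|p\|_{H^{-1}}.\tag{A4}$$

Suppose $|x|\le\delta_0$ for $t\ge t_0$, with $\delta_0$ small. With $c=-1$, the part of Eq. (A3) on $[t_0,\infty)$ is a contraction, both in the supremum norm and in an exponentially weighted one. Iteration gives, for some $\kappa_0>0$,

$$|p(t)|\le C\|p\|_\infty e^{-\kappa_0|t-t_0|}\tag{A5}$$

on that half-line. Taking $c=2$ gives the same bound for $t\le t_0$ if $|x+1|\le\delta_0$ there. The constants depend only on $M$, $g$, $\ell$ and $\|x\|_\infty$. This justifies the integrations by parts in the main text.

## Appendix B: Positivity of the optimal fluctuation

We assume condition (9). The argument is a comparison principle, related to the exponential ordering of delay equations [19].

**A positive kernel.** Let $\mathcal D(\lambda)=M\lambda^2+\lambda+3+g(e^{-\lambda\ell}-1)$. For $\operatorname{Re}\lambda\ge0$ and $\lambda\neq0$, we have $\operatorname{Re}(\mathcal D/\lambda)\ge\mu_0$. So $1/\mathcal D$ is the Laplace transform of a causal, exponentially decaying kernel $K$, with $\int K=1/3$. Moreover,

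$$\mathcal D(\lambda)=(\lambda+\nu)\Big[M(\lambda-\nu)+1-g\int_0^\ell e^{\nu(\ell-s)}e^{-\lambda s}ds\Big]-|\mathcal D(-\nu)|,$$

because condition (9) says $\mathcal D(-\nu)\le0$. For large $\operatorname{Re}\lambda$, expand $1/\mathcal D$ in powers of the integral and of $|\mathcal D(-\nu)|$. Every term is the transform of a nonnegative function, and the first is that of a positive one. Thus $K(t)>0$ for $t>0$.

With $z=1+x$, Eq. (1) at $h=0$ becomes

$$z=K*[f+n(z)],\qquad n(z)=z+3z^2-z^3.\tag{B1}$$

The function $n$ increases on $[0,1]$ and satisfies $|n(z)|\le n(|z|)$ for $|z|\le1$. Also $n'(0)=1$ and $n'(1)=4$.

For $f\in L^2$, Eq. (B1) is a contraction near $z=0$ on a far-left half-line. It therefore has a unique solution $z_f$ vanishing at $-\infty$, which is global and bounded by Eq. (A1). This solution depends continuously on $f$, uniformly on left half-lines.

**Comparison.** If $|f|\le\tilde f$ and $z_{\tilde f}\le1$, then $|z_f|\le z_{\tilde f}$. To see this, put $e=(|z_f|-z_{\tilde f})_+$. The properties of $n$ give $|n(z_f)|\le n(z_{\tilde f})+Le$, with $L(t)$ a local Lipschitz constant. Hence $e\le K*(Le)$. On a far-left half-line $L\le2$, so $e=0$ there. Gronwall's inequality extends this to all times.

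**Threshold.** Let $f$ be an optimal force, and let $\tilde f\ge|f|$ have finite action. We claim that for some $\lambda_*\in(0,1]$ the force $\lambda_*\tilde f$ produces an escape path with $z\le1$.

Consider the set of $\lambda\in[0,1]$ for which $z_{\lambda\tilde f}<1$ everywhere and $z_{\lambda\tilde f}(\infty)=0$. It contains $0$, and by comparison it excludes $1$. It is relatively open: once a solution has returned near $0$, the contraction estimate keeps its neighbors there, and they converge by App. A. Let $\lambda_*>0$ be the smallest value outside this set. By continuity, $z_*=z_{\lambda_*\tilde f}\le1$.

If $z_*<1$ everywhere, its limit is a root other than $0$, and so it equals $1$. Otherwise $x=z_*-1\le0$ has $x=M\dot x=0$ at some time $t_0$, and

$$M\ddot x+\dot x-(1+g)x=\lambda_*\tilde f-x^3-g\,x(t-\ell)\ge0 .$$

The operator on the left has a positive causal Green function. So $x\ge0$, and hence $x=0$, after $t_0$. This proves the claim, and therefore

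$$S\le\lambda_*^2I[\tilde f]\le I[\tilde f].\tag{B2}$$

**Signs.** Take $\tilde f=|\zeta|+|\xi|$, with $\zeta,\xi$ the optimal splitting in Eq. (3). Then $I[\tilde f]\le S$, so $\lambda_*=1$. Thus $|z_f|\le z_{\tilde f}\le1$, and both solutions tend to $1$. Their difference $d=z_{\tilde f}-z_f\ge0$ satisfies

$$d=K*(\tilde f-f)+K*[n(z_{\tilde f})-n(z_f)],$$

with both sources nonnegative. Since $n'(1)=4$, for some $t_0$ and all $t\ge t_0$,

$$d(t)\ge\tfrac72\int_{t_0}^tK(t-s)\,d(s)\,ds .$$

Because $\frac72\int K>1$, a Laplace transform at a small positive argument forces $d=0$ after $t_0$. As $K>0$, this gives $\tilde f=f$. Hence $f\ge0$ and $0\le u\le1$.

Finally, apply Eq. (B2) to $\tilde f=f+\delta\phi$, with $\phi\ge0$ smooth and compactly supported. Letting $\delta\downarrow0$ gives $\int p\phi\ge0$. Thus $p\ge0$.

## Appendix C: Shape of the weight in the overdamped case

Here $M=\ell=0$, and a prime on a function of time denotes $\theta\,d/dt$.

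**First integral.** Put $y=\dot x$ and $\kappa=\theta(3u^2-1)$. Equation (4) reads $p'=\kappa p$, so $p$ has a fixed sign. Define

$$p_\pm(t)=\int_0^\infty e^{-r}p(t\pm\theta r)\,dr,\qquad p_\pm'=\pm(p_\pm-p).$$

Then $f=2wp+(1-w)(p_++p_-)$. Equations (1) and (4) give $(py)'=pf'$, which integrates to

$$py=wp^2+(1-w)p_+p_- .$$

So $y$ has the sign of $p$. Both are positive, since $\int y\,dt=1$. With $B_\pm=p/p_\pm$, the local temperature is

$$T=\frac yp=w+\frac{1-w}{B_+B_-}.$$

Set $\delta_\pm=B_\pm-1\pm\kappa$, $Y_\pm=B_\pm\delta_\pm$ and $Q=-\kappa'=6\theta^2uy>0$. Differentiation gives

$$B_\pm'=\pm Y_\pm,\qquad\delta_\pm'=\pm(Y_\pm-Q).\tag{C1}$$

Since $\ln p$ is strictly concave, $p(t+r)/p(t)$ decreases in $t$ and $p(t-r)/p(t)$ increases, for $r>0$. Hence $\delta_\pm>0$. The inequality $p'\ge-\theta p$ passes to $p_+$, so

$$\delta_+=\kappa-p_+'/p_+\le3\theta u^2.\tag{C2}$$

In particular $\delta_+\to0$ as $t\to\infty$. As $t\to-\infty$, dominated convergence gives $B_-\to1+2\theta$, so $\delta_-\to0$.

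Let $N=\delta_--\delta_+$. Then $T'/T=\rho N$, with $\rho=1-w/T\in(0,1]$. We show that $N$ never passes from positive to negative values.

**An identity at critical points of $N$.** Put

$$s=1+\delta_-+\delta_+,\qquad Z=B_--B_+=N+2\kappa,\qquad q=\sqrt{1+4Q}.$$

Then $B_\mp=(s+1\pm Z)/2$ and $\delta_\mp=(s-1\pm N)/2$, which gives

$$Y_-+Y_+=\tfrac12(s^2-1+ZN),\qquad Y_--Y_+=sN+(s-1)\kappa .$$

From Eq. (C1), $N'=2Q-Y_--Y_+$ and

$$N''=2Q'-ZQ+Y_-(B_-+\delta_-)-Y_+(B_++\delta_+).$$

Where $N'=0$, we therefore have $q^2=s^2+ZN$ and

$$N''=2Q'+(s^2+Q)N+\kappa s(s-1).$$

Let $\upsilon=-u'/u=\theta y/u$, so that $Q'/Q=-\upsilon+\kappa+\rho N$. Using

$$s(s-1)=\frac{4Qq}{q+1}-ZN\Big(1-\frac1{s+q}\Big),$$

we obtain, at every critical point of $N$,

$$N''=PN+2Q\sigma,\tag{C3}$$

where

$$P=s^2+(1+2\rho)Q-\kappa Z\Big(1-\frac1{s+q}\Big),\qquad\sigma=\kappa H-\upsilon,\qquad H=3-\frac2{1+q}.$$

**$P$ is positive at these points.** This is clear if $\kappa Z\le0$. Otherwise put $j=\delta_-+B_+$ if $\kappa>0$, and $j=\delta_++B_-$ if $\kappa<0$. In both cases $|\kappa|=s-j$ and $2Q=Y_-+Y_+\le(s+1)j$. Since $|Z|<s+1$, we get $\kappa Z\le s^2+s-2Q$. With $q\le1+2Q$,

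$$\kappa Z\Big(1-\frac1{s+q}\Big)\le\frac{(s^2+s-2Q)(s+2Q)}{s+1+2Q}=s^2-\frac{4Q^2}{s+1+2Q}<s^2 .$$

**$\sigma$ never passes from negative to positive values.** At a zero of $\sigma$ we have $\kappa>0$, and $Q=6\theta u^2\upsilon$ gives $Q/\kappa=6\theta u^2H>12\theta u^2$. The function $H(Q)$ is positive, increasing and concave, so $E=d\ln H/d\ln Q$ lies in $(0,1)$. At the zero,

$$\Big(\ln\frac{\upsilon}{\kappa H}\Big)'=(1-E)\frac{y'}y+(1+E)\upsilon+\frac Q\kappa>0,$$

because $y'/y=\kappa+\rho N>-\delta_+\ge-3\theta u^2$ by Eq. (C2). Thus $\sigma'<0$ at every zero of $\sigma$.

**Unimodality.** Suppose $N(t_1)>0>N(t_2)$ with $t_1<t_2$. Since $N<\delta_-$, the function $N$ has a positive interior maximum on $(-\infty,t_2]$, at some $t_3$. Since $N>-\delta_+$, it has a negative interior minimum on $[t_3,\infty)$, at some $t_4>t_3$. Equation (C3) gives $\sigma(t_3)<0<\sigma(t_4)$, which is impossible.

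So $\varrho=1/T$ is a unimodal function of $u\in(0,1)$. It is not constant: $N\equiv0$ would force $\sigma\equiv0$, whereas $\sigma<0$ wherever $\kappa\le0$.

**The third moment.** The last step is the crossing criterion of Karlin and Novikoff [20]. Since $p\,dt=\varrho\,|du|$, Eqs. (5) and (8) say that $\varrho-\Lambda$ is orthogonal to $1$ and $u^2$ on $(0,1)$. The set where $\varrho>\Lambda$ is a nonempty interval $(u_1,u_2)$.

Choose $c_0,c_1$ so that $u^3-c_0-c_1u^2$ vanishes at $u_1$ and $u_2$. Because $u^3$ is strictly convex in $u^2$, this function is negative inside the interval and positive outside it. Therefore

$$S-\frac\Lambda4=\int_0^1(\varrho-\Lambda)(u^3-c_0-c_1u^2)\,du<0,$$

which proves $\mathcal G>1$.

## Appendix D: The long-correlation limit

Write $h_+=\max(h,0)$. For $W>0$ let

$$\Sigma(h)=\frac{h^2}2+\frac{\Delta V(h_+)}W .$$

On $(0,h_c)$, the derivative $\Sigma'=h-(b-a)/W$ increases from negative to positive values. So $\Sigma$ has a unique minimizer $h_W$, with minimum value $\Sigma_W$. For $W=0$ put $h_W=h_c$ and $\Sigma_W=h_c^2/2$.

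We prove $S/\theta\to\Sigma_W$ and $\Lambda/\theta\to h_W$. It suffices to do so along a subsequence of an arbitrary sequence. We use the identity

$$\tfrac14\|\Xi\|_{H^1}^2=\tfrac12\Xi(0)^2+\tfrac14\big\|\Xi-\Xi(0)e^{-|s|}\big\|_{H^1}^2.\tag{D1}$$

**Upper bound.** Approximate $h_We^{-|s|}$ in $H^1$ by a smooth, compactly supported profile $\Xi$ with $0\le\Xi\le h_W$.

For $W=0$, let $\Xi$ reach $h_c$ only at $s=0$, with a nondegenerate maximum. The path equal to $a(\Xi(t/\theta))$ for $t<0$ and $b(\Xi(t/\theta))$ for $t>0$ is then smooth. Its force is $\Xi(t/\theta)$ plus a correction that is $O(1/\theta)$ in $H^1(ds)$. We assign all of this force to $\xi$.

For $W>0$, let $\Xi=h_W$ near $s=0$ and take $\xi=\Xi(t/\theta)$. Join the same two branches, over a fixed time interval, by a smooth truncation of the passive optimal path at bias $h_W$. The remaining force $\zeta$ has $\|\zeta\|^2$ arbitrarily close to $4\Delta V(h_W)$, since the slow branches contribute $O(1/\theta)$.

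In both cases $\limsup S/\theta\le\Sigma_W$.

**Compactness.** For optimal paths, this bound shows that $\|\xi\|_\infty$ is bounded, $\|\dot\xi\|\to0$ and $\|\zeta\|^2\le Cw\theta$.

The paths are also uniformly bounded. Write $M\ddot x+\dot x+x^3=R$, where $|R|\le|\zeta|+C(1+\|x\|_\infty)$. For $M>0$, the positive function

$$\mathcal E=\frac M2\dot x^2+\frac{x\dot x}2+\frac{x^2}{4M}+\frac{x^4}4$$

satisfies

$$\dot{\mathcal E}=-\frac{\dot x^2}2-\frac{x^4}{2M}+R\Big(\dot x+\frac x{2M}\Big)\le-\frac{\mathcal E}C+C(1+R^2).$$

For $M=0$ the same inequality holds with $\mathcal E=x^4/4$. Hence $\|x\|_\infty^4\le C(1+\|x\|_\infty^2)$.

Consequently, for any times $t_\theta$, a subsequence of $x(t_\theta+\cdot)$ converges locally uniformly. The limit $\bar x$ is a bounded solution of Eq. (1), with constant bias $h=\lim\xi(t_\theta)$ and force $\bar\zeta\in L^2$, the weak limit of $\zeta(t_\theta+\cdot)$. We call it a frozen limit.

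**Lower bound.** We claim that $t_\theta$ can be chosen so that $\xi(t_\theta)\to h$ and

$$\liminf\frac14\int_{t_\theta-\sqrt\theta}^{t_\theta}\zeta^2\ge\mu_0\,\Delta V(h_+).\tag{D2}$$

If $\limsup\max\xi\ge h_c$, take the time of the maximum. Otherwise fix a small $\delta>0$, and take the first time at which $x=b(\xi_+)-\delta$. The frozen limit satisfies $\bar x\le b(h_+)-\delta$ for $t\le0$, so it starts at $a(h)$. Equation (A2) then gives Eq. (D2) up to an error $O(\delta)$. A diagonal sequence with $\delta\to0$ removes the error.

Shift $t_\theta$ to $0$ and put $\Xi(s)=\xi(\theta s)$. If $W=0$, then $\|\zeta\|\to0$, and Eq. (D2) forces $h\ge h_c$. Equations (3) and (D1) give $\liminf S/\theta\ge h^2/2$. If $W>0$, then $\mu_0=1$, and Eqs. (3), (D1) and (D2) give $\liminf S/\theta\ge\Sigma(h)$.

In either case the upper bound forces $h=h_W$, and the nonnegative terms dropped in this estimate must vanish. Thus

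$$\frac S\theta\to\Sigma_W,\qquad\Xi\to h_We^{-|s|}\ \text{in }H^1,\qquad\int_{|t|>\sqrt\theta}\zeta^2\to0.\tag{D3}$$

**Convergence of $\Lambda$.** Fix $L$ large. By Eq. (D3), frozen limits taken at times $|t|\ge L\theta$ have small bias and zero force.

If $|x+1|$ first reached $\delta_0$ before $-L\theta$, a frozen limit would climb out of $a(h)$ without force. If $|x|$ last equaled $\delta_0$ after $L\theta$, a nonconstant frozen limit would end at $b(h)$, the root with the largest $V_h$. Both contradict Eq. (A2). So Eq. (A5) applies with $t_0=\pm L\theta$.

Since $S=\int\Phi|\hat p|^2d\nu/2\pi$, we have $\|p\|_{H^{-1}}\le\theta\sqrt S$ for $\theta\geq1$. By Eq. (A4), $\|p\|_\infty$ grows at most as a power of $\theta$. Hence $\int_{|t|>2L\theta}|p|\to0$.

Let $\phi$ be smooth and compactly supported, with $\phi=1$ on $[-2L,2L]$. The optimal splitting obeys $2(1-w)p=\xi-\theta^2\ddot\xi$. Therefore

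$$\frac\Lambda\theta=\frac1{2(1-w)}\int\Xi\,(\phi-\phi'')\,ds+o(1)\to h_W .$$

For $W=0$ this proves Eq. (12).

For $W>0$, let $c$ be the largest root of $V'=h_W$. Then

$$h_W=c^3-c,\qquad b-a=\sqrt{4-3c^2},\qquad\Delta V=\tfrac14c\,(b-a)^3 .$$

The condition $Wh_W=b-a$ is Eq. (14). Substitution gives $\Sigma_W=h_Wc(2-c^2)/4$, and Eq. (13) follows.

## Appendix E: The second-order coefficient

Expanding $1/\Phi$ in Eq. (3) gives

$$I=\tfrac14\|f\|^2+\tfrac14(1-w)\theta^2\|\dot f\|^2+\dots$$

As in Refs. [9,11,14], the correction to the minimum is evaluated on the passive optimal path. That path has $f=2\dot x$ and $x(t)=-u(-t)$, where $M\ddot u+\dot u+V'(u)=-h$. Thus

$$S(h)=\Delta V(h)+(1-w)\theta^2J(h)+\dots,\qquad J=\int\dot v^2dt .$$

Equation (7) then takes the form of Eq. (15), with $C(M)=-J'(0)-4J(0)$.

Multiplying $M\ddot v+\dot v+V''v=0$ by $\dot v$ and integrating gives $J=3\int uv^3dt$. The function $\psi=\partial_hu$ solves $M\ddot\psi+\dot\psi+V''\psi=-1$, so $v\dot\psi-\dot v\psi=-\bar v$. One integration by parts gives

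$$J'=3\int(\psi v^3+3uv^2\dot\psi)\,dt=6\int uv\,(v\dot\psi-\dot v\psi)\,dt=-6\int uv\bar v\,dt .$$

This yields the integral in Eq. (15). For $M=0$ we have $\bar v=v=u-u^3$, so $C(0)=4/5-1/2=3/10$.

For $0<M\le1/8$, the triangle $u>0$, $0<v<4(1-u)$ is forward invariant, so $v>0$. The equation $M\dot v+v=u-u^3$ gives $v\le h_c$. The ratio $r=\dot v/v$ starts below $1$ and obeys $M\dot r=-Mr^2-r-V''\le1-r$, so $r\le1$. Hence $v(t-s)\ge e^{-s}v(t)$ for $s\ge0$, and

$$\bar v\ge\frac v{1+M}\ge\frac89v>2h_cv\ge2v^2 .$$

Therefore $C(M)>0$.
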